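\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\begin{document}
\title{Cancellation of laser frequency noise between unequally illuminated
atomic interferometers for gravitational wave detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two single-photon atomic interferometers driven by the same pulses reject laser
frequency noise if they respond to the pulses in the same way. When their Rabi
frequencies differ by a fraction $\epsilon$, every pulse of a large momentum
transfer sequence leaks noise in proportion to $\epsilon$. We give a chirped
pulse, in closed form, that removes this leak. For any known ratio of the Rabi
frequencies, the two sensitivity functions can be made identical. The linear
response to laser noise then vanishes at all Fourier frequencies, for pulses of
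finite duration and for any momentum transfer. For an unknown mismatch, one fixed
pulse of area $1.26\pi$ reduces the leak to order $\epsilon^{2}$ and loses fewer
atoms than a rectangular pulse. We prove that this family is the only solution
with perfect transfer at the nominal intensity, and that the order and the area
are optimal. We also prove a sharp trade-off between transfer efficiency and noise
rejection, which excludes cancellation by any pulse that inverts both clouds
completely.
\end{abstract}
\maketitle

\section{Introduction}

Gravitational waves are now observed with laser interferometers \cite{ligo}, which
remove the frequency noise of the laser by comparing two arms. Detectors based on
freely falling atoms have been proposed for the band around and below 1~Hz
\cite{agis}. If the atoms are driven on a single-photon transition, one baseline is
enough, because each pulse carries the same phase to the interferometers at its two
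ends \cite{yt}. Graham, Hogan, Kasevich and Rajendran combined this idea with large
momentum transfer (LMT) by pulses from alternating directions \cite{ghkr}, and their
scheme underlies present long-baseline projects \cite{magis,aice}.

Tang, Zhang, Zhou, Wang and Zhan \cite{tang} classified the LMT configurations by
means of the sensitivity function \cite{dick,cheinet}. Comparing the two
interferometers at equal times, they found complete cancellation of laser noise for
even LMT order $N$ in the limit of short pulses, and suppression for odd $N$. With
the timing of Ref.~\cite{ghkr}, the cancellation is known to hold for every $N$ and
every pulse shape, provided that the two clouds are identical \cite{ghkr,werner}.
The residual noise in current design studies is attributed to the relative velocity
of the clouds \cite{ghkr,magis,aice}.

However, two clouds at the ends of a long baseline do not in general see the same
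intensity. Unequal Rabi frequencies spoil the cancellation \cite{werner}, and the
resulting difference of sensitivity functions is a known limit on common-mode
rejection in dual-species interferometers \cite{bonnin,barrett}. Shaped pulses have
been designed to filter high-frequency noise \cite{fang}, and to stabilize the
transfer efficiency, the phase or the scale factor against intensity errors
\cite{say20,say23,dedes,say25}. The last two quantities involve only a few integrals
over the pulse. Rejecting noise of arbitrary spectrum requires the two sensitivity
functions to agree at every instant. To our knowledge no pulse with this property
was known. The purpose of this paper is to construct such pulses and to determine
how well any pulse can do.

The general idea of a single field that gives two different systems the same
response is due to McCaul, King and Bondar \cite{twin}. In our problem the response
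depends on the final state as well as the initial one, so boundary conditions must
be met at both ends of the pulse. Chirps given by Jacobi elliptic functions are
known in robust control \cite{vandamme,dridi}, where they stabilize the final
population. The pulses found here satisfy a different condition and are not robust
in that sense.

The second section expresses the sensitivity function of an arbitrary pulse through
one solution of the Bloch equations. The third section presents the new pulse and
its properties. The fourth applies it to a gravitational wave detector, and the
fifth contains the conclusions. The longer calculations are given in three
appendices.

\section{Sensitivity function}

We use the model of Ref.~\cite{tang}. The atoms have two levels and do not decay.
The pulses do not overlap at either cloud, and each acts only on the arms to which
it is tuned. Only the two intended paths contribute to the fringe (for parasitic
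paths see Ref.~\cite{jiang}). The interferometer phase $\Phi$ is the relative phase
of the amplitudes of these two paths.

With $\hbar=1$, a pulse on $0\le t\le\tau$ acts through
\begin{equation}
H=\frac{\lambda}{2}\left[\Omega^{*}(t)\,|e\rangle\langle g|
+\Omega(t)\,|g\rangle\langle e|\right].
\label{ham}
\end{equation}
The complex envelope $\Omega(t)$ is bounded and piecewise continuous, and it
includes any chirp. The factor $\lambda>0$ is the field amplitude at the cloud
relative to its nominal value. Laser noise replaces $\Omega$ by
$\Omega e^{i\phi(t)}$. The sensitivity function $g(t)$ of each beam is defined by
the linear response
\begin{equation}
\delta\Phi=\int g\,\dot\phi\,dt=-\int\dot g\,\phi\,dt .
\end{equation}

Write a real vector $(x,y,z)$ as $(\mu,z)$ with $\mu=x+iy$, and let the unit vector
$+\hat{\mathbf z}$ represent $|e\rangle$. The Bloch equations are
\begin{equation}
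\dot\mu=-i\lambda\Omega z,\qquad \dot z=\lambda\,\mathrm{Im}(\Omega^{*}\mu).
\label{bloch}
\end{equation}
They describe a rotation and so conserve scalar products. Let $\mathbf r(t)$ be the
solution with $\mathbf r(0)=-\hat{\mathbf z}$, and $\mathbf n(t)$ the solution with
$\mathbf n(\tau)=+\hat{\mathbf z}$. The transfer probability is
$P=(1+\mathbf r\cdot\mathbf n)/2$, and we assume $P>0$. The vector
\begin{equation}
\mathbf m_\lambda=(\mu_\lambda,z_\lambda)
=\frac{\mathbf r+\mathbf n}{1+\mathbf r\cdot\mathbf n}
\label{m}
\end{equation}
also solves Eq.~(\ref{bloch}). It satisfies
$\mathbf m_\lambda\cdot\mathbf r=\mathbf m_\lambda\cdot\mathbf n=1$, and hence
\begin{equation}
z_\lambda(0)=-1,\qquad z_\lambda(\tau)=1,\qquad |\mathbf m_\lambda|^{2}=1/P .
\label{ends}
\end{equation}
It is the real part of the weak value \cite{aav} of the spin, and it equals the
ordinary Bloch vector when $P=1$.

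As shown in Appendix 1, during the pulse
\begin{equation}
\dot g=\tfrac12\,c\,\dot z_\lambda ,
\label{gz}
\end{equation}
where $c=\pm1$ if one arm is transferred, and $c=\pm2$ for a mirror pulse that
exchanges the states of the two arms. If the envelope is symmetric,
$\Omega(\tau-t)=\Omega(t)$, its second half can serve as the opening beam splitter
and its first half as the closing one. Equation (\ref{gz}) then holds on these
halves as well, with $c=\pm2$ and the same $z_\lambda$. Thus the function
$z_\lambda(t)$ determines the sensitivity function of every configuration.

For a rectangular pulse with Rabi frequency $\Omega_0$ and $\Omega_0\tau=\pi$, put
$x=\Omega_0t-\pi/2$ and $\lambda=1+\epsilon$. Equation (\ref{m}) gives the known
result \cite{bonnin}
\begin{equation}
z_\lambda=\frac{\sin\lambda x}{\sin(\lambda\pi/2)}
=\sin x+\epsilon\,x\cos x+O(\epsilon^{2}).
\label{rect}
\end{equation}
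The term linear in $\epsilon$ is the leak that we wish to remove.

\section{Analysis of a new pulse}

Let $\sn$, $\cn$, $\dn$ be the Jacobi functions of modulus $\kappa\in(0,1)$, and let
$K$, $E$ be the complete elliptic integrals of the same modulus \cite{dlmf}. With
$s=\Omega_0t$, consider the pulse
\begin{equation}
\Omega=\Omega_0e^{i\beta(s)},\qquad
\beta(s)=2\arcsin(\kappa\sn s),\qquad 0\le s\le2K .
\label{pulse}
\end{equation}
Its amplitude is constant, its area is $2K$, and its frequency is swept as
$\dot\beta=2\kappa\Omega_0\cn s$. The envelope is symmetric. For \emph{every}
$\lambda$, Eq.~(\ref{bloch}) has the solution
\begin{equation}
\mathbf v_\lambda=\left(\frac{\lambda e^{i\beta}-\lambda^{-1}}{2\kappa},\;
-\cn s\right),
\label{v}
\end{equation}
as is checked by substitution with $\sin\beta=2\kappa\sn s\dn s$. The third
component does not depend on $\lambda$. The angle $\beta$ moves like a pendulum, and
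$\lambda$ plays the role of the spectral parameter in the sine-Gordon Lax pair
\cite{akns}.

It remains to find when $\mathbf v_\lambda$ is the particular solution (\ref{m}).
Define
\begin{equation}
a=\frac{\lambda+\lambda^{-1}}{2},\qquad b=\frac{\lambda-\lambda^{-1}}{2},
\end{equation}
\begin{equation}
\Theta(\lambda,\kappa)=\sqrt{\kappa^{2}+b^{2}}\int_0^{K}
\left(1+\frac{ab\sn^{2}s}{1+b^{2}\sn^{2}s}\right)ds .
\label{theta}
\end{equation}
The calculation in Appendix 2 gives, without approximation,
\begin{equation}
P=\frac{\kappa^{2}+b^{2}\cos^{2}\Theta}{\kappa^{2}+b^{2}},\qquad
|\mathbf m_\lambda-\mathbf v_\lambda|=\frac{|b\cos\Theta|}{\kappa\sqrt P}.
\label{key}
\end{equation}
At $\lambda=1$ we have $b=0$, so the transfer is perfect and $z_1=-\cn s$ for any
$\kappa$. The modulus is therefore free to be chosen for the second cloud.

\medskip\noindent\textbf{Result 1 (known mismatch).}
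\emph{For every $\lambda>0$ there are moduli $\kappa$, accumulating at $1$, with
$\cos\Theta(\lambda,\kappa)=0$. For each of them $z_\lambda(t)=z_1(t)$ throughout
the pulse, and $P=\kappa^{2}/(\kappa^{2}+b^{2})$.}
\medskip

Indeed, the integrand of Eq.~(\ref{theta}) equals
$(1+b\lambda\sn^{2}s)/(1+b^{2}\sn^{2}s)$, and $b\lambda=(\lambda^{2}-1)/2>-1/2$. The
integrand is thus at least $1/(2a^{2})$. Since $K\to\infty$ as $\kappa\to1$, the
continuous function $\Theta$ tends to infinity and passes through infinitely many
odd multiples of $\pi/2$. The rest follows from Eq.~(\ref{key}).

In practice the ratio is near $1$ but is not known exactly. Expanding
Eq.~(\ref{theta}) gives
\begin{equation}
\Theta(1+\epsilon,\kappa)=\kappa K+\epsilon\,\frac{K-E}{\kappa}+O(\epsilon^{2}).
\label{thexp}
\end{equation}
Because $\kappa K$ increases from $0$ to $\infty$, there is a unique $\kappa_0$ with
\begin{equation}
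\kappa_0K(\kappa_0)=\frac{\pi}{2},\qquad \kappa_0\approx0.793,\qquad
2K(\kappa_0)\approx1.26\pi .
\end{equation}
For this modulus both $b$ and $\cos\Theta$ in Eq.~(\ref{key}) are of order
$\epsilon$. The shape of the remainder is found in Appendix 2.

\medskip\noindent\textbf{Result 2 (unknown mismatch).}
\emph{For $\kappa=\kappa_0$ and $\lambda=1+\epsilon$, uniformly over the pulse,
\begin{equation}
z_\lambda-z_1=\pm C\epsilon^{2}\sn s\,\cos(\kappa_0s)+O(\epsilon^{3}),\qquad
1-P=\frac{\epsilon^{2}}{\kappa_0^{2}}+O(\epsilon^{3}),
\label{second}
\end{equation}
with a fixed sign and $C=(K-E)/\kappa_0^{2}\approx1.11$.}
\medskip

The loss $1.59\epsilon^{2}$ is smaller than the loss $(\pi\epsilon/2)^{2}\approx
2.47\epsilon^{2}$ of the rectangular pulse. One might hope to remove the loss as
well by using a composite or adiabatic pulse. This is impossible.

\medskip\noindent\textbf{Result 3 (trade-off).}
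\emph{Let an arbitrary pulse act on two clouds with amplitude factors $1$ and
$\lambda>1$. Write their transfer probabilities as $\mathrm{sech}^{2}\eta_1$ and
$\mathrm{sech}^{2}\eta_\lambda$, with $\eta_1,\eta_\lambda\ge0$. Then
\begin{equation}
\int_0^\tau|\Omega|\,|z_\lambda-z_1|\,dt\ \ge\
2\left(e^{-\eta_1}-\frac{e^{\eta_\lambda}}{\lambda}\right).
\label{trade}
\end{equation}
In particular, equal sensitivity functions require
$\eta_1+\eta_\lambda\ge\ln\lambda$. The constant $\ln\lambda$ cannot be increased.}
\medskip

To prove this, put $D=\mu_\lambda-\lambda\mu_1$, so that
$\dot D=-i\lambda\Omega(z_\lambda-z_1)$. By Eq.~(\ref{ends}) the two vectors have
lengths $\cosh\eta_1$ and $\cosh\eta_\lambda$, and at both ends of the pulse
$|D|\le\sinh\eta_\lambda+\lambda\sinh\eta_1$. At a time when $z_1=0$ we have
$|D|\ge\lambda\cosh\eta_1-\cosh\eta_\lambda$. Hence $|D|$ must rise by at least
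$\lambda e^{-\eta_1}-e^{\eta_\lambda}$ and then fall by at least the same amount,
which gives Eq.~(\ref{trade}). In Result 1 the nominal cloud has $\eta=0$, and the
other has $\sinh\eta=|b|/\kappa$. This tends to $\sinh|\ln\lambda|$ as
$\kappa\to1$, which proves sharpness.

For a pulse that inverts both clouds completely, Eq.~(\ref{trade}) and the
Cauchy--Schwarz inequality give
\begin{equation}
\int_0^\tau(z_\lambda-z_1)^{2}dt\ \ge\
\frac{4(1-1/\lambda)^{2}}{\int_0^\tau|\Omega|^{2}dt}.
\label{floor}
\end{equation}
At fixed pulse energy, such a pulse always leaks noise at first order in the
mismatch.

Finally, the form (\ref{pulse}) is forced. The following statement is proved in
Appendix 3.

\medskip\noindent\textbf{Result 4 (uniqueness and optimality).}
\emph{Consider any pulse with $P=1$ at $\lambda=1$. Suppose that $z_\lambda\equiv
z_1$ for some $\lambda\ne1$, or that $\partial_\lambda z_\lambda\equiv0$ at
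$\lambda=1$. Then, up to a constant phase, $\Omega(t)=\dot s(t)\,e^{i\beta(s(t))}$
for some $\kappa\in(0,1)$ and some real function $s(t)$ that runs from $0$ to an odd
multiple of $2K$. Among the pulses with $\partial_\lambda z_\lambda\equiv0$, the
least area $\int|\Omega|\,dt$ is $2K(\kappa_0)$, and none also has
$\partial_\lambda^{2}z_\lambda\equiv0$.}
\medskip

Conversely, the freedom in $s(t)$ is only a change of the time variable in
Eq.~(\ref{bloch}). It can be used to give the pulse smooth edges, as in
Ref.~\cite{fang}, without losing the cancellation.

\section{Configuration for the detection of gravitational waves}

Consider two clouds $A$ and $B$ at the ends of the baseline, driven by pulses from
both directions. As in Ref.~\cite{ghkr}, the pulses are spaced so that both clouds
receive them in the same order. Any configuration of Ref.~\cite{tang} may be used,
with its $\pi$ pulses replaced by the pulse (\ref{pulse}) and its beam splitters by
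the two halves of that pulse.

Let $\phi_j(t)$ be the phase noise carried by pulse $j$, with $t$ counted from the
arrival of the pulse. It includes the vibration of the emitting or reflecting
optics, and it is the same function at both clouds. Equation (\ref{gz}) gives
\begin{equation}
\delta\Phi_A-\delta\Phi_B=-\sum_j\frac{c_j}{2}\int\phi_j(t)
\left[\dot z^{A}_j(t)-\dot z^{B}_j(t)\right]dt .
\label{diff}
\end{equation}
Tune pulse $j$ to one of the clouds, let $\lambda_j$ be the amplitude factor at the
other, and choose its modulus by Result 1. Then every term of Eq.~(\ref{diff})
vanishes. The cancellation holds for any noise spectrum and for every $N$. It needs
no short-pulse limit, and the ratios $\lambda_j$ may differ from pulse to pulse.

The signal is preserved. A gravitational wave changes the travel time of pulse $j$
by $\delta T_j$. This adds an optical phase of size $\omega_a\delta T_j$ at the far
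cloud only, where $\omega_a$ is the transition frequency. That phase is weighted by
the kernel $c_j\dot z_j/2$, whose area is the same integer as for an instantaneous
pulse. The response is therefore the usual one \cite{ghkr}, with $\delta T_j$
averaged over the pulse.

To see the size of the effect, take white frequency noise,
$\langle\dot\phi(t)\dot\phi(t')\rangle=\gamma\,\delta(t-t')$, which corresponds to a
Lorentzian linewidth $\gamma/2\pi$. After an integration by parts in
Eq.~(\ref{diff}), each single-arm pulse adds the variance
$(\gamma/4)\int(z^{A}-z^{B})^{2}dt$. The integrals needed for Eqs.~(\ref{rect}) and
(\ref{second}) are
\begin{align}
\int_{-\pi/2}^{\pi/2}x^{2}\cos^{2}x\,dx&=\frac{\pi^{3}}{24}-\frac{\pi}{4}
\approx0.507,\\
\int_0^{2K}\sn^{2}s\,\cos^{2}(\kappa_0s)\,ds&=C-\frac{4Kq}{1-q^{2}}\approx0.622 .
\end{align}
The second follows from the Fourier series of $\sn^{2}$ \cite[Sec.~22.11]{dlmf} and
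$\kappa_0=\pi/2K$, where $q\approx0.0616$ is the nome. Table~\ref{tab} collects the
results.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
pulse & area & loss at $B$ & variance, in units of $\gamma/\Omega_0$\\\hline
rectangular & $\pi$ & $2.47\epsilon^{2}$ & $0.127\epsilon^{2}$\\\hline
any pulse inverting both clouds & $\mathcal A$ & $0$ &
$\ge\epsilon^{2}/\mathcal A$\\\hline
Eq.~(\ref{pulse}), $\kappa=\kappa_0$ & $1.26\pi$ & $1.59\epsilon^{2}$ &
$0.192\epsilon^{4}$\\\hline
Eq.~(\ref{pulse}), $\Theta(1+\epsilon,\kappa)=\pi/2$ & $1.26\pi$ &
$1.59\epsilon^{2}$ & $0$ (exact)\\\hline
\end{tabular}
\caption{Differential phase variance added by one single-arm pulse of constant
amplitude $\Omega_0$, to leading order in $\epsilon$. Cloud $A$ has $\lambda=1$ and
cloud $B$ has $\lambda=1+\epsilon$. The second row follows from Eq.~(\ref{floor}).}
\label{tab}
\end{table}

The fixed pulse multiplies the rms noise of the rectangular pulse by
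$1.23|\epsilon|$. As an illustration, take a linewidth of 1~Hz,
$\Omega_0/2\pi=3$~kHz, $\epsilon=0.01$ and $N=1000$, which means about $4000$
pulses. The table gives $4\times10^{-3}$~rad per shot for rectangular pulses and
$5\times10^{-5}$~rad for the fixed pulse. For comparison, the phase noise goals of
Ref.~\cite{magis} range from $10^{-3}$ to $10^{-5}$~rad$/\sqrt{\mathrm{Hz}}$.

The chirp has two side effects. The first is a static phase that depends on the
intensity. Appendix 1 shows that it acts like a constant shift of the laser phase.
It therefore cancels over a closed interferometer whenever an atom sees a constant
$\lambda$ and $\kappa$ in each beam, and it then does not dephase the cloud.

The second concerns a Doppler detuning $\Delta$, which acts as an extra phase
$\phi=\Delta t$. For a chirped pulse $z_\lambda$ need not be even in $\Delta$, so a
velocity mismatch can leak noise at first order. This is removed by dividing each
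cloud into two parts with the same Doppler shift, addressed by separate frequency
components of the same laser. Two Zeeman sublevels, whose simultaneous use is
suggested in Ref.~\cite{ghkr}, are one possibility. One part is driven with $\Omega$
and the other with $\Omega^{*}$, and their phases are averaged. Complex conjugation
of the Schr\"odinger equation gives, for the propagators,
\begin{equation}
U[\Omega^{*}e^{i\phi}]=\sigma_z\,U[\Omega e^{-i\phi}]^{*}\,\sigma_z .
\end{equation}
The contribution of the pulses to the averaged phase is thus
$(\Phi[\phi]-\Phi[-\phi])/2$ plus a constant. It is an odd functional of $\phi$ for
any amplitude factor, even a fluctuating one. On resonance, the average therefore
has no response to intensity noise alone and no term of second order in the phase
noise. Its sensitivity function is even in $\Delta$ and reduces to the previous one
at $\Delta=0$. For $\kappa=\kappa_0$, smoothness in $\epsilon$ and $\Delta$ then
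gives
\begin{equation}
\bar z=-\cn s+O\!\left(\epsilon^{2}+\Delta^{2}/\Omega_0^{2}\right),
\end{equation}
so neither mismatch leaks noise at first order.

\section{Conclusion}

We have extended the cancellation of laser frequency noise in LMT gravitational wave
detectors from identical clouds to clouds with arbitrary unequal Rabi frequencies.
With an elliptic chirp matched to the ratio, the two sensitivity functions coincide
for any configuration. With one fixed chirp, an unknown mismatch enters only at
second order. Among pulses with perfect nominal transfer, these chirps are the only
solutions, and neither the order nor the area of the fixed one can be improved. Some
loss of atoms is unavoidable, and Result 3 bounds it sharply.

The results are analytic and hold within the model of the second section. The exact
cancellation concerns the linear response of resonant clouds, and a Doppler mismatch
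is removed only to first order. We have not treated parasitic paths, off-resonant
coupling to the other arm, or the kinematic terms of Ref.~\cite{ghkr}. The loss of
transfer efficiency caused by the laser noise itself \cite{chiarotti,jiang} also
remains.

\section{Appendix 1}

This appendix derives Eq.~(\ref{gz}) and the statement about the static phase.

Consider an amplitude $F=\langle f|U(\tau,0)|i\rangle$. Put
$|\psi_i\rangle=U(t,0)|i\rangle$ and $|\psi_f\rangle=U(t,\tau)|f\rangle$. To first
order, the noise changes the Hamiltonian by $\delta H=-(i\phi/2)[\sigma_z,H]$. Since
\[
\frac{d}{dt}\langle\psi_f|\sigma_z|\psi_i\rangle
=-i\langle\psi_f|[\sigma_z,H]|\psi_i\rangle ,
\]
the formula $\delta F=-i\int\langle\psi_f|\delta H|\psi_i\rangle dt$ yields
\begin{equation}
\delta\arg F=-\frac12\int\phi\,\frac{d}{dt}\,\mathrm{Re}\,
\frac{\langle\psi_f|\sigma_z|\psi_i\rangle}{\langle\psi_f|\psi_i\rangle}\,dt .
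\end{equation}
Let $\rho_i,\rho_f$ be the density matrices of the two states and
$\mathbf r_i,\mathbf r_f$ their Bloch vectors. Then
\begin{equation}
\mathrm{Re}\,
\frac{\langle\psi_f|\boldsymbol\sigma|\psi_i\rangle}{\langle\psi_f|\psi_i\rangle}
=\frac{\mathrm{Re}\,\mathrm{tr}(\boldsymbol\sigma\rho_i\rho_f)}
{\mathrm{tr}(\rho_i\rho_f)}
=\frac{\mathbf r_i+\mathbf r_f}{1+\mathbf r_i\cdot\mathbf r_f}.
\label{weak}
\end{equation}
For $g\to e$ this is $\mathbf m_\lambda$, and for $e\to g$ it is
$-\mathbf m_\lambda$. Taking the difference between the arms gives Eq.~(\ref{gz})
for single-arm and mirror pulses.

Now let $\Omega(\tau-t)=\Omega(t)$. Equation (\ref{bloch}) is then invariant under
$t\to\tau-t$, $z\to-z$, and this map takes $\mathbf r$ to $\mathbf n$. At the
midpoint the two vectors have equal transverse parts and opposite third components,
so that
\begin{equation}
P=1-r_z^{2},\qquad
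\mathbf m_\lambda=\frac{\mathbf r_\perp}{|\mathbf r_\perp|^{2}}
=\frac{\mathbf n_\perp}{|\mathbf n_\perp|^{2}}\qquad(t=\tau/2).
\label{mid}
\end{equation}
In the opening beam splitter, both arms start from the solution $\mathbf r'$ that
equals $-\hat{\mathbf z}$ at the midpoint, and their final vectors are
$\pm\mathbf n$. The difference of their vectors (\ref{weak}) is
\[
2\,\frac{\mathbf n-(\mathbf r'\cdot\mathbf n)\,\mathbf r'}
{1-(\mathbf r'\cdot\mathbf n)^{2}} .
\]
This solves Eq.~(\ref{bloch}) and equals $2\mathbf m_\lambda$ at the midpoint, so it
equals $2\mathbf m_\lambda$ throughout. In the closing beam splitter, the initial
vectors are $\pm\mathbf r$ and the common final vector is $\hat{\mathbf z}$ or
$-\hat{\mathbf z}$ at the midpoint. The same calculation gives
$2\mathbf r_\perp/|\mathbf r_\perp|^{2}=2\mathbf m_\lambda$ there. This proves
Eq.~(\ref{gz}) for both halves.

For the static phase, use the basis $(e,g)$ and let $U_1,U_2$ be the propagators of
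the first and second halves. The symmetry of the envelope and $\sigma_zH\sigma_z=-H$
give $U_1=\sigma_zU_2^{\dagger}\sigma_z$, that is,
\[
U_2=\begin{pmatrix}X&Y\\-Y^{*}&X^{*}\end{pmatrix},\qquad
U_1=\begin{pmatrix}X^{*}&Y\\-Y^{*}&X\end{pmatrix}.
\]
The whole pulse has amplitude $2XY$ for $g\to e$ and $-2X^{*}Y^{*}$ for $e\to g$.
The beam splitters have amplitude ratios $Y/X^{*}$ and $-Y^{*}/X$. Up to multiples of
$\pi$, every absorption thus adds $\arg(XY)$ and every emission subtracts it. The two
arms end in the same internal state with the same momentum, so they absorb the same
net number of photons from each beam. These phases therefore cancel.

\section{Appendix 2}

This appendix derives Eqs.~(\ref{key}) and (\ref{second}). We set $\Omega_0=1$, drop
the index $\lambda$, and write $S=\sn^{2}s$.

From Eq.~(\ref{v}) and $\cos\beta=1-2\kappa^{2}S$, the transverse part $\mu_v$ of
$\mathbf v$ satisfies
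\begin{equation}
|\mu_v|^{2}=\frac{b^{2}}{\kappa^{2}}+S,\qquad
\lambda\,\mathrm{Re}(e^{-i\beta}\mu_v)=\frac{\lambda b}{\kappa}+\kappa S,\qquad
|\mathbf v|^{2}=1+\frac{b^{2}}{\kappa^{2}} .
\label{vprop}
\end{equation}
Its third component is $-1$ at the start and $+1$ at the end, so
$\mathbf v\cdot\mathbf r=\mathbf v\cdot\mathbf n=1$. It follows that
$\mathbf v-\mathbf m$ is orthogonal to $\mathbf r$, $\mathbf n$ and $\mathbf m$, and
\begin{equation}
|\mathbf v-\mathbf m|^{2}=1+\frac{b^{2}}{\kappa^{2}}-\frac1P .
\label{pyth}
\end{equation}
For $b=0$ the unit vector $\mathbf v$ coincides with $\mathbf r$ and $\mathbf n$,
and Eq.~(\ref{key}) holds.

Let $b\neq0$, so that $\mu_v$ never vanishes. Let $\theta,\varphi$ be the polar
angles of $\mathbf u=\mathbf v/|\mathbf v|$, and let
$\mathbf e_\theta,\mathbf e_\varphi$ be the usual tangent vectors. Then
\[
\mathbf r=\cos\alpha\,\mathbf u
+\sin\alpha\,(\cos\chi\,\mathbf e_\theta+\sin\chi\,\mathbf e_\varphi),\qquad
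\sin\alpha=\frac{|b|}{\sqrt{\kappa^{2}+b^{2}}},
\]
with $\alpha$ constant and $\chi(0)=0$. The angular velocity of the Bloch rotation
is $\mathbf w=\lambda(\cos\beta,\sin\beta,0)$. In Euler angles it reads
$\mathbf w=\dot\varphi\,\hat{\mathbf z}+\dot\theta\,\mathbf e_\varphi
+\dot\chi\,\mathbf u$. The condition $\mathbf w\cdot\hat{\mathbf z}=0$ gives
$\dot\varphi=-\dot\chi\cos\theta$, and hence
$\mathbf w\cdot\mathbf u=\dot\chi\sin^{2}\theta$. With Eq.~(\ref{vprop}) and
$\lambda=a+b$ this becomes
\begin{equation}
\dot\chi=\sqrt{\kappa^{2}+b^{2}}\left(1+\frac{ab}{b^{2}+\kappa^{2}S}\right).
\label{chi}
\end{equation}
Put $\xi=a\sqrt{\kappa^{2}+b^{2}}/b$. Direct differentiation, with $a^{2}=1+b^{2}$,
gives
\[
\frac{d}{ds}\arctan\frac{\xi\sn s}{\cn s\dn s}
=\frac{\xi\,(1-\kappa^{2}S^{2})}{(1+\kappa^{2}S/b^{2})(1+b^{2}S)}
=\xi\left(\frac{1}{1+\kappa^{2}S/b^{2}}-\frac{b^{2}S}{1+b^{2}S}\right).
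\]
Integrating Eq.~(\ref{chi}) from $0$ to $K$ therefore yields
\begin{equation}
\chi(K)=\frac{\pi}{2}\,\mathrm{sgn}\,b+\Theta .
\end{equation}
At $s=K$ the vector $\mathbf u$ is horizontal and
$\mathbf e_\theta=-\hat{\mathbf z}$. Thus $r_z^{2}=\sin^{2}\alpha\,\sin^{2}\Theta$.
Equation (\ref{mid}) gives the first formula of Eq.~(\ref{key}), and
Eq.~(\ref{pyth}) then gives the second.

The same calculation applies to the pulse continued to $0\le s\le2pK$, with $p$ odd
and positive. This pulse is again symmetric, $\mathbf u$ is horizontal at its
midpoint, and $\chi(pK)=p\chi(K)$. Equation (\ref{key}) thus holds for it with
$\Theta$ replaced by $p\Theta$.

Now take $p=1$ and $\kappa=\kappa_0$. Both $\mathbf m$ and $\mathbf v$ are analytic
in $\lambda$. Equations (\ref{key}) and (\ref{thexp}) give the stated value of $P$
and
\[
\mathbf m-\mathbf v=\epsilon^{2}\mathbf h+O(\epsilon^{3}),\qquad|\mathbf h|=C .
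\]
The coefficient $\mathbf h$ solves Eq.~(\ref{bloch}) at $\lambda=1$ and is
orthogonal to $\mathbf u$. At $s=K$ it is horizontal, because $\mathbf m$ and
$\mathbf v$ are, so there $\mathbf h=\pm C\mathbf e_\varphi$. For $b=0$ and
$0<s<2K$, Eq.~(\ref{chi}) shows that it turns about $\mathbf u$ at the rate
$\kappa_0$. Since $\kappa_0K=\pi/2$,
\[
\mathbf h=\pm C\,(\cos\kappa_0s\;\mathbf e_\theta
+\sin\kappa_0s\;\mathbf e_\varphi).
\]
Using $\mathbf e_\theta\cdot\hat{\mathbf z}=-\sn s$ we obtain Eq.~(\ref{second}).

\section{Appendix 3}

This appendix proves Result 4. Write $(\mu,z)=\mathbf m_1$. Since $P=1$, this is a
unit vector with $\mu(0)=0$.

Suppose first that $z_\lambda\equiv z$ with $\lambda\ne1$. By the first of
Eqs.~(\ref{bloch}), $D=\mu_\lambda-\lambda\mu$ is constant. By the second,
\[
0=\mathrm{Im}[\Omega^{*}(\lambda\mu_\lambda-\mu)]
=\mathrm{Im}[\Omega^{*}((\lambda^{2}-1)\mu+\lambda D)].
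\]
Suppose instead that $\partial_\lambda z_\lambda\equiv0$ at $\lambda=1$.
Differentiating Eqs.~(\ref{bloch}) shows that $D=\partial_\lambda\mu_\lambda-\mu$ is
constant and that $\mathrm{Im}[\Omega^{*}(2\mu+D)]=0$. In both cases there is a
constant $\nu_0$ such that $\nu=\mu+\nu_0$ obeys $\mathrm{Im}(\Omega^{*}\nu)=0$.
Then
\[
\frac{d}{dt}|\nu|^{2}=2z\,\mathrm{Im}(\nu^{*}\Omega)=0 ,
\]
so $\nu$ moves on a circle. Its radius $|\nu_0|$ is not zero, since otherwise
$\mu\equiv0$ and $z$ could not change sign.

After a constant change of the laser phase we may write $\nu=e^{i\beta}/2\kappa$,
with $\kappa>0$ and $\beta(0)=0$. As $\Omega$ is a real multiple of $\nu$, we can
define a real function $s(t)$ by $\Omega=\dot s\,e^{i\beta}$ and $s(0)=0$. Equations
(\ref{bloch}) become
\[
\dot\beta=-2\kappa z\,\dot s,\qquad\dot z=\frac{\sin\beta}{2\kappa}\,\dot s .
\]
By uniqueness, $(\beta,z)$ is the pendulum trajectory starting from $(0,-1)$,
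evaluated at $s(t)$. On it $z^{2}+\kappa^{-2}\sin^{2}(\beta/2)=1$. For $\kappa>1$
this excludes $z=0$. For $\kappa=1$, $z=0$ occurs only at the equilibrium, which is
not reached at finite $s$. Hence $\kappa<1$, $z=-\cn s$, and $\beta$ is given by
Eq.~(\ref{pulse}). The condition $z(\tau)=1$ gives $s(\tau)=2pK$ with $p$ odd. This
proves the first claim.

Replacing $\Omega$ by $-\Omega^{*}$ reverses the sign of $s$ and leaves $z_\lambda$
unchanged, so we may take $p>0$. For every $\lambda$, the propagator is that of the
$p$-fold pulse of Appendix 2 evaluated at $s(t)$, and $s(t)$ takes all values in
$[0,2pK]$. It is therefore enough to consider that pulse. For it, Eqs.~(\ref{key})
and (\ref{thexp}), with $K>E$, give
\[
\mathbf m_\lambda-\mathbf v_\lambda=\epsilon^{k}\mathbf h+O(\epsilon^{k+1}),\qquad
\mathbf h\neq0,
\]
where $k=2$ if $\cos(p\kappa K)=0$ and $k=1$ otherwise. The vector $\mathbf h$
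solves Eq.~(\ref{bloch}) at $\lambda=1$. If its third component vanished
identically, its transverse part would be a nonzero constant and a real multiple of
$e^{i\beta(s)}$ for all $s$. This is impossible because $\beta$ varies. Thus
$z_\lambda-z_1$ is of order exactly $\epsilon^{k}$. The second derivative cannot
vanish together with the first, and the first vanishes exactly when
$\cos(p\kappa K)=0$.

The area is $\int|\dot s|\,dt\ge2pK$. For $p=1$, the condition $\cos(\kappa K)=0$
implies $\kappa\ge\kappa_0$, so the area is at least $2K(\kappa_0)$. For $p\ge3$ the
area exceeds $3\pi>2K(\kappa_0)$. The pulse of Result 2 attains the minimum.

\end{document}
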